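\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}^{n}}

\begin{document}

\title[A short proof of the Hecke-Bochner identity]{A short proof of the Hecke-Bochner identity for Gelfand pairs on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Samanta proved a Hecke-Bochner identity for the Gelfand pairs $(K,\mathbb{H}^{n})$ in which $K\subset U(n)$ is connected and acts polarly on $\C$. We give a short proof, based on the fact that the first non-zero Taylor term of a joint eigenfunction is a $K$-harmonic polynomial. The proof needs neither polarity nor connectedness, and it applies directly to distributions of Gaussian growth. We also recover the description of the $K$-finite joint eigenfunctions, without using special functions.
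\end{abstract}

\maketitle

\section{Introduction}

Our subject is the Hecke-Bochner identity on the Heisenberg group $\mathbb{H}^{n}$, together with its application to joint eigenfunctions. We begin with the earlier results.

On $\mathbb{R}^{n}$, the product of a solid harmonic $P$ and a radial function has a Fourier transform of the same form, with the same $P$ (\cite{SW}, Chapter IV, Theorem 3.10). Geller (\cite{G}, Theorem 4.2) found the analogue for the Weyl transform, in which $P$ is replaced on the transform side by an operator $\mathcal{W}(P)$. Thangavelu \cite{T} used these operators to study eigenfunctions of the sublaplacian. Srivastava (\cite{Sr}, Section 3) gave a short proof of Geller's identity in its twisted convolution form. That proof rests on the recursions and the completeness of the Laguerre functions, and so it is tied to the group $U(n)$.

Samanta (\cite{S}, Theorem 7.4) extended the identity to the Gelfand pairs $(K,\mathbb{H}^{n})$ for which $K\subset U(n)$ is connected and its action on $\C$ is polar. His proof is the only one we know in this generality. It uses the theory of polar actions due to Conlon and Dadok, the Kostant-Rallis theorem, the Weyl transform of distributions, and a density theorem of Geller. Its central step is an orthogonal decomposition of a Hilbert space of operators, proved by induction (\cite{S}, Proposition 7.8). A separate approximation argument then covers functions of Gaussian growth (\cite{S}, Theorem 7.10).

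We prove both theorems at once (Theorem \textbf{\ref{main}}), with none of these tools. The identity computes the twisted convolution $F\times\psi_\alpha$ of a $K$-type function with a spherical function. The difference of its two sides is a real analytic joint eigenfunction. If this difference were not zero, its first non-zero Taylor term would be $K$-harmonic. But the constants in the identity are exactly those that make this term orthogonal to itself. The argument works for every compact $K\subset U(n)$ giving a Gelfand pair, and $F$ may be a distribution. We then deduce the description of $K$-finite joint eigenfunctions (Theorem \textbf{\ref{eigen}}), which in \cite{S} also depends on the asymptotics of confluent hypergeometric functions. We do not revisit Sections 9 and 10 of \cite{S}, on eigenfunctions that are not $K$-finite.

The formulation of the identity and the matrices occurring in it are due to Samanta, and Proposition \textbf{\ref{key}} below can be viewed as a dual form of his decomposition. The principle that the first Taylor term of a solution satisfies the principal part of the equation is classical; see Bers \cite{B}. Controlling joint eigenfunctions through analyticity and their derivatives at one point is familiar from Helgason's work on symmetric spaces (\cite{H1}, Chapter IV; \cite{H2}). Our contribution is to observe that these two ideas suffice here.

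Sections 2 and 3 fix the notation and collect standard facts about harmonic polynomials and the Heisenberg group. The identity is stated and proved in Section 4. Section 5 treats eigenfunctions.

\section{$K$-harmonic polynomials and $K$-type functions}

Let $K$ be a compact subgroup of $U(n)$. Let $S$ be the space of polynomials in $z,\bar z$, let $I\subset S$ be the $K$-invariant ones, and let $I_+$ consist of the invariants vanishing at $0$. Write $\partial_j=\partial/\partial z_j$ and $\bar\partial_j=\partial/\partial\bar z_j$. For $p\in S$, the operator $\partial(p)$ is obtained by substituting $\bar\partial_j$ for $z_j$ and $\partial_j$ for $\bar z_j$. The space of $K$-harmonic polynomials is
$$H=\{h\in S:\ \partial(p)h=0\text{ for all }p\in I_+\}.$$
The action of $K$ preserves the bidegree in $(z,\bar z)$. Hence $I_+$, and therefore also $H$, contains the bihomogeneous components of each of its elements. We use the Fischer inner product
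$$[p,q]=\big(\partial(\bar q)p\big)(0),$$
for which the monomials $z^\rho\bar z^\gamma$ are orthogonal, with squared norms $\rho!\,\gamma!$.

Let $\delta$ be a continuous representation of $K$ on $\mathbb{C}^d$, not necessarily irreducible. A column or matrix $F$ of functions or distributions, with $d$ rows, is \emph{of type $\delta$} if $F(kz)=\delta(k)F(z)$ for all $k\in K$. Let $H^\delta$ be the space of columns of type $\delta$ with entries in $H$. The next lemma is classical (compare \cite{H1}, Chapter III, Theorem 1.1). It serves to define the matrices in the identity.

\begin{lem}\label{poly}
The space $H^\delta$ has finite dimension $l$. Let $P^\delta$ be a $d\times l$ matrix whose columns form a basis of $H^\delta$. Then every polynomial column of type $\delta$ equals $P^\delta g$ for a column $g$ with entries in $I$.
\end{lem}

\begin{proof}
The Fischer adjoint of multiplication by $p$ is $\partial(\bar p)$, and $I_+$ is stable under conjugation. So in each degree $H$ is the orthogonal complement of $I_+S$. Thus $S=H\oplus I_+S$, and iteration gives $S=IH$.

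Consider the average $Q\mapsto\int_K\delta(k)^{-1}Q(kz)\,dk$, which projects onto the columns of type $\delta$. A polynomial column $Q$ of type $\delta$ can be written as $\sum p_rh_r$, with $p_r\in I$ and harmonic columns $h_r$. After averaging, $h_r\in H^\delta$.

It remains to bound the dimension. By Hilbert's basis theorem, the $S$-module generated by $H^\delta$ has finitely many generators $h_r\in H^\delta$. If $h=\sum p_rh_r\in H^\delta$, averaging lets us take $p_r\in I$. Then $h-\sum p_r(0)h_r$ has entries in $H\cap I_+S=0$.
\end{proof}

\begin{rem}
The map $\eta\mapsto(\eta(v_i^*))_{i=1}^d$, where $(v_i^*)$ is the dual of the standard basis, identifies $\mathrm{Hom}_K((\mathbb{C}^d)^*,H)$ with $H^\delta$. So for polar actions and class one representations, $P^\delta$ is the matrix of \cite{S}, Section 4. We allow matrices with no columns; an empty sum is zero.
\end{rem}

\section{Heisenberg group: Weyl transform, spherical functions, twisted convolution}

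We realize $\mathbb{H}^n$ as $\C\times\mathbb{R}$ with the product $(z,t)(w,s)=(z+w,t+s+2\,\mathrm{Im}\,z\cdot\bar w)$. A real number $\lambda\ne0$ is fixed throughout and is mostly left out of the notation. Put $c=(2|\lambda|/\pi)^n$. The Fock space consists of the entire functions that are square integrable for $ce^{-2|\lambda||w|^2}dw$. Inner products are linear in the first variable.

On the space $\mathcal{P}$ of holomorphic polynomials define, for $k\in U(n)$,
$$\begin{array}{llll}
W_j=\partial/\partial w_j,&\overline W_j=2|\lambda|w_j,&U(k)u(w)=u(\bar k^{-1}w)&\text{if }\lambda>0,\\[2pt]
W_j=2|\lambda|w_j,&\overline W_j=\partial/\partial w_j,&U(k)u(w)=u(k^{-1}w)&\text{if }\lambda<0.
\end{array}$$
The operators $W_j$ and $\overline W_j$ are mutually adjoint. The operators $\Pi(z)=\exp(-z\cdot\overline W+\bar z\cdot W)$ are unitary and satisfy $\Pi(kz)=U(k)\Pi(z)U(k)^{-1}$. The Fock representation is $\Pi(z,t)=e^{i\lambda t}\Pi(z)$. The Weyl transform and the twisted convolution are
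$$\mathcal{G}f=\int_{\C}f(z)\Pi(z)\,dz,\qquad
f\times g(z)=\int_{\C}f(w)g(z-w)e^{-2i\lambda\,\mathrm{Im}\,z\cdot\bar w}\,dw.$$
For $u,v\in\mathcal{P}$ put $\phi_{u,v}(z)=c\langle u,\Pi(z)v\rangle$. We take the following from the basic theory (\cite{F}, Chapter 1; \cite{G}, Section 1): $\mathcal{G}$ is injective on the Schwartz space $\mathscr{S}(\C)$, and for $f,g\in\mathscr{S}(\C)$,
\begin{equation}\label{weyl}
\mathcal{G}(f\times g)=\mathcal{G}f\,\mathcal{G}g,\qquad \mathcal{G}\phi_{u,v}=\langle\,\cdot\,,v\rangle u.
\end{equation}

The left and right invariant vector fields on $\mathbb{H}^n$ act on the factor $f$ of $e^{-i\lambda t}f(z)$ through
$$L_j=\bar\partial_j-\lambda z_j,\quad \overline L_j=\partial_j+\lambda\bar z_j,\qquad
R_j=\bar\partial_j+\lambda z_j,\quad \overline R_j=\partial_j-\lambda\bar z_j.$$
The formal adjoints are $L_j^*=-\overline L_j$ and $R_j^*=-\overline R_j$. Differentiating $\Pi(z)$ gives
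\begin{equation}\label{ladder}
\begin{aligned}
-R_j\phi_{u,v}&=\phi_{W_ju,v},&\qquad \overline R_j\phi_{u,v}&=\phi_{\overline W_ju,v},\\
-L_j\phi_{u,v}&=\phi_{u,\overline W_jv},&\qquad \overline L_j\phi_{u,v}&=\phi_{u,W_jv}.
\end{aligned}
\end{equation}
Since $\phi_{1,1}=ce^{-|\lambda||z|^2}$, it follows that every $\phi_{u,v}$ lies in $Se^{-|\lambda||z|^2}$.

Let $\mathcal{R}$ be the algebra generated by the $R_j,\overline R_j$. Let $\mathcal{L}_K$ consist of the operators that commute with $K$ in the algebra generated by the $L_j,\overline L_j$. For $p=z^\rho\bar z^\gamma$ set
$$D_p=L^\rho\overline L^\gamma,\quad
\theta(p)=\tfrac12\big(\overline R^\gamma(-R)^\rho+(-R)^\rho\overline R^\gamma\big),\quad
\tau(p)=\tfrac12\big(\overline W^\gamma W^\rho+W^\rho\overline W^\gamma\big),$$
and extend linearly to $S$. Then $\theta(p)^*=\theta(\bar p)$. Within each of the four families $L,\overline L,R,\overline R$ the operators commute. Under $U(n)$, $L$ and $R$ transform like $z$, while $\overline L$ and $\overline R$ transform like $\bar z$. So $p\mapsto D_p$ and $\theta$ are $U(n)$-equivariant. In particular, $D_p\in\mathcal{L}_K$ for $p\in I$.

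If $\sum\partial_j\bar\partial_jh=0$, then the Weyl correspondence $\mathcal{W}(h)$ of the polynomial $h$ equals $\tau(h)$ (\cite{G}, Proposition 2.7). This applies to every $h\in H$, because $|z|^2\in I_+$. We use it only to write our results in the customary notation.

From now on $(K,\mathbb{H}^n)$ is a Gelfand pair. Equivalently (\cite{BJR}, Theorem 1.7), $\mathcal{P}=\bigoplus_{\alpha\in\Lambda}V_\alpha$, where the $V_\alpha$ are irreducible and pairwise inequivalent under $U(K)$. Each $V_\alpha$ consists of homogeneous polynomials of one degree. Let $E_\alpha$ be the orthogonal projection onto $V_\alpha$, let $(e_{\alpha\nu})_\nu$ be an orthonormal basis of $V_\alpha$, and put
$$\psi_\alpha=\sum_\nu\phi_{e_{\alpha\nu},e_{\alpha\nu}}.$$

\begin{lem}\label{sph}
\begin{itemize}
\item[\textbf{(a)}] The function $\psi_\alpha$ is $K$-invariant, even and real.
\item[\textbf{(b)}] For each $D\in\mathcal{L}_K$ there is a scalar $\mu_\alpha(D)$ such that $D(B\psi_\alpha)=\mu_\alpha(D)B\psi_\alpha$ for all $B\in\mathcal{R}$.
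\item[\textbf{(c)}] For $p\in S$ we have $\mathcal{G}(\theta(p)\psi_\alpha)=\tau(p)E_\alpha$ and $(\theta(p)\psi_\alpha)\times\psi_\alpha=\theta(p)\psi_\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
For $k\in U(n)$ we have
\begin{equation}\label{cov}
\phi_{u,v}(k^{-1}z)=\phi_{U(k)u,U(k)v}(z).
\end{equation}
As $\psi_\alpha$ does not depend on the chosen basis, it is invariant under $K$ and under $-1$. Also $\psi_\alpha(-z)=\overline{\psi_\alpha(z)}$, since $\Pi(-z)=\Pi(z)^*$. This proves \textbf{(a)}.

By \eqref{ladder}, $D\phi_{u,v}=\phi_{u,D'v}$ for a linear operator $D'$ on $\mathcal{P}$. By \eqref{cov}, $D'$ commutes with $U(K)$, so it is a scalar on $V_\alpha$ by Schur's lemma. Since $B\psi_\alpha$ is a sum of functions $\phi_{u,v}$ with $v\in V_\alpha$, we get \textbf{(b)}.

Finally, \eqref{ladder} gives
\begin{equation}\label{coef}
\theta(p)\psi_\alpha(z)=c\sum_\nu\langle\tau(p)e_{\alpha\nu},\Pi(z)e_{\alpha\nu}\rangle,
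\end{equation}
and \textbf{(c)} follows from \eqref{weyl} and $E_\alpha^2=E_\alpha$.
\end{proof}

Thus $e^{-i\lambda t}\psi_\alpha(z)$ is a multiple of a bounded $K$-spherical function, and $\|\psi_\alpha\|_2^2=\psi_\alpha\times\psi_\alpha(0)=\psi_\alpha(0)$. This is the normalization of $\psi^\lambda_\alpha$ in \cite{S}.

Let $\mathcal{D}^\lambda$ be the space of distributions $f$ such that $e^{-a|z|^2}f$ is tempered for some $a<|\lambda|$. It is stable under differential operators with polynomial coefficients. It contains the functions considered in \cite{S}, which satisfy
\begin{equation}\label{growth}
e^{-(|\lambda|-\epsilon)|z|^2}f\in L^p(\C)\quad\text{for some }\epsilon>0,\ 1\le p\le\infty.
\end{equation}
For $f\in\mathcal{D}^\lambda$ and $g\in Se^{-|\lambda||z|^2}$, both $\langle f,g\rangle=\int f\bar g$ and $f\times g(z)$ make sense as distributional pairings.

\begin{lem}\label{conv}
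Let $f\in\mathcal{D}^\lambda$. Then $\Phi=f\times\psi_\alpha$ is real analytic, $D\Phi=\mu_\alpha(D)\Phi$ for all $D\in\mathcal{L}_K$, and
\begin{equation}\label{origin}
(B^*\Phi)(0)=\langle f,B\psi_\alpha\rangle\qquad\text{for all }B\in\mathcal{R}.
\end{equation}
The map $f\mapsto f\times\psi_\alpha$ commutes with $K$.
\end{lem}

\begin{proof}
The kernel $\psi_\alpha(z-w)e^{-2i\lambda\,\mathrm{Im}\,z\cdot\bar w}$ is a polynomial times $\exp(-|\lambda||z|^2-|\lambda||w|^2+b(z,w))$, with $b$ bilinear over $\mathbb{R}$. Multiplied by $e^{a|w|^2}$, where $a<|\lambda|$, it extends to an entire function of $(\mathrm{Re}\,z,\mathrm{Im}\,z)$ with values in the Schwartz space of the variable $w$. So $\Phi$ is real analytic and may be differentiated under the pairing.

Checking on generators, we find $D\Phi=f\times D\psi_\alpha$ and, after integration by parts, $B^*\Phi=(B^*f)\times\psi_\alpha$. The first formula gives the eigenvalue equation. Since $\psi_\alpha$ is real and even, the second gives $(B^*\Phi)(0)=\langle B^*f,\psi_\alpha\rangle=\langle f,B\psi_\alpha\rangle$. The last assertion holds because the kernel is unchanged by $(z,w)\mapsto(kz,kw)$.
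\end{proof}

\section{Generalized spherical functions and the Hecke-Bochner identity}

Fix $\delta$ and $\alpha$. Operators are applied to matrices entry by entry, and $\star$ denotes the conjugate transpose. Following \cite{S}, define the generalized spherical function
$$\Psi^\delta_\alpha=\theta(P^\delta)\psi_\alpha.$$
It is of type $\delta$, because $\theta$ is equivariant and $\psi_\alpha$ is invariant. By Lemma \textbf{\ref{poly}} we can write
$$\Psi^\delta_\alpha=P^\delta L^\delta_\alpha e^{-|\lambda||z|^2},$$
where $L^\delta_\alpha$ is an $l\times l$ matrix with entries in $I$. Any such matrix will do.

Choose a maximal set of columns of $\Psi^\delta_\alpha$ that are linearly independent over $\mathbb{C}$, and let $J$ be the set of their indices. Let $\widetilde\Psi^\delta_\alpha$ and $\widetilde L^\delta_\alpha$ consist of the columns of $\Psi^\delta_\alpha$ and $L^\delta_\alpha$ indexed by $J$. The matrix
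$$\widetilde A^\delta_\alpha=\int_{\C}[\widetilde\Psi^\delta_\alpha]^\star\,\widetilde\Psi^\delta_\alpha\,dz$$
is the Gram matrix of independent vectors, so it is invertible. For a matrix $F$ with $d$ rows and entries in $\mathcal{D}^\lambda$, define $C^\delta_\alpha(F)$ as follows. It has $l$ rows, the rows outside $J$ are zero, and the rows in $J$ form the matrix
\begin{equation}\label{C}
\widetilde C^\delta_\alpha(F)=(\widetilde A^\delta_\alpha)^{-1}\int_{\C}[\widetilde\Psi^\delta_\alpha]^\star F\,dz.
\end{equation}
If the entries of $F$ satisfy \eqref{growth} and $F=P^\delta G$ almost everywhere, then with $\Upsilon_\delta=[P^\delta]^\star P^\delta$ this reads
\begin{equation}\label{CG}
\widetilde C^\delta_\alpha(F)=(\widetilde A^\delta_\alpha)^{-1}\int_{\C}[\widetilde L^\delta_\alpha(z)]^\star\,\Upsilon_\delta(z)G(z)e^{-|\lambda||z|^2}dz.
\end{equation}

\begin{thm}[Hecke-Bochner identity]\label{main}
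Let $K\subset U(n)$ be a compact group for which $(K,\mathbb{H}^n)$ is a Gelfand pair. If $F$ is of type $\delta$, with entries in $\mathcal{D}^\lambda$, then for every $\alpha\in\Lambda$,
\begin{equation}\label{HB}
F\times\psi_\alpha=\Psi^\delta_\alpha\,C^\delta_\alpha(F).
\end{equation}
In particular, if $F=P^\delta G$ has Schwartz entries and $G$ is $K$-invariant, then
$$\mathcal{G}F=\mathcal{W}(P^\delta)\,T\quad\text{on }\mathcal{P},$$
where $T$ acts on each $V_\alpha$ as the constant matrix $C^\delta_\alpha(F)$ given by \eqref{CG}.
\end{thm}

\begin{rem}
Let $K=U(n)$ and $\lambda>0$. Let $V_\alpha$ consist of the homogeneous polynomials of degree $k$, and let $P^\delta$ have bidegree $(p,q)$. Then $l=1$, and $L^\delta_\alpha$ is a multiple of the Laguerre polynomial $L^{n+p+q-1}_{k-p}(2\lambda|z|^2)$, or zero if $p>k$. In this case the theorem gives Geller's formula (see \cite{S}, Remark 7.5). Our proof does not require knowing $L^\delta_\alpha$.
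\end{rem}

Let $\Phi\ne0$ be a real analytic column on $\C$. Group its Taylor series at $0$ into homogeneous terms, $\Phi_m+\Phi_{m+1}+\cdots$ with $\Phi_m\ne0$. We call $\Phi_m$ the \emph{initial term} of $\Phi$.

\begin{lem}\label{initial}
\begin{itemize}
\item[\textbf{(a)}] If $q\in S$ has bidegree $(a,b)$ and $a+b=m$, then $(\theta(\bar q)\Phi)(0)=(-1)^b[\Phi_m,q]$, entry by entry.
\item[\textbf{(b)}] If $\Phi$ is a joint eigenfunction of $\mathcal{L}_K$, then $\Phi_m$ is $K$-harmonic.
\end{itemize}
\end{lem}

\begin{proof}
Each of $L_j,\overline L_j,R_j,\overline R_j$ is a derivative, which lowers degrees by one, plus a multiplication, which raises them by one. Apply a product of $r\le m$ of these operators to $\Phi$. The only contribution in degree $m-r$ comes from applying the $r$ derivatives to $\Phi_m$. Taking $r=m$ gives \textbf{(a)}, the sign coming from the $b$ factors $-R_j$.

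For \textbf{(b)}, let $p\in I_+$ be homogeneous of degree $r\ge1$. If $r>m$, clearly $\partial(p)\Phi_m=0$. If $r\le m$, then $\partial(p)\Phi_m$ is the term of degree $m-r$ in $D_p\Phi$. But $D_p\Phi$ is a multiple of $\Phi$, which has no terms of degree below $m$.
\end{proof}

\begin{prop}\label{key}
Let $f$ be a column of type $\delta$ with entries in $\mathcal{D}^\lambda$. If $\int[\Psi^\delta_\alpha]^\star f\,dz=0$, then $f\times\psi_\alpha=0$.
\end{prop}

\begin{proof}
Suppose that $\Phi=f\times\psi_\alpha\ne0$. By Lemma \textbf{\ref{conv}}, $\Phi$ is a real analytic joint eigenfunction of type $\delta$. Its initial term is of type $\delta$ because $K$ acts linearly, and is $K$-harmonic by Lemma \textbf{\ref{initial} (b)}. Let $h$ be a non-zero bihomogeneous component of this term, of bidegree $(a,b)$. Then $h\in H^\delta$, so $h=P^\delta\xi$ for some $\xi\in\mathbb{C}^l$, and hence $\theta(h)\psi_\alpha=\Psi^\delta_\alpha\xi$.

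Denote entries of columns by a superscript. Different bidegrees are orthogonal for $[\cdot,\cdot]$, so Lemma \textbf{\ref{initial} (a)} and \eqref{origin} give
\begin{align*}
(-1)^b\sum_{i=1}^d[h^i,h^i]&=\sum_{i=1}^d\big(\theta(\overline{h^i})\Phi^i\big)(0)
=\sum_{i=1}^d\langle f^i,\theta(h^i)\psi_\alpha\rangle\\
&=\xi^\star\int_{\C}[\Psi^\delta_\alpha]^\star f\,dz=0.
\end{align*}
This contradicts $h\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \textbf{\ref{main}}]
Put $F_0=F-\Psi^\delta_\alpha C^\delta_\alpha(F)=F-\widetilde\Psi^\delta_\alpha\widetilde C^\delta_\alpha(F)$, which is of type $\delta$. By \eqref{C}, $\int[\widetilde\Psi^\delta_\alpha]^\star F_0\,dz=0$. The columns of $\widetilde\Psi^\delta_\alpha$ span those of $\Psi^\delta_\alpha$, so $\int[\Psi^\delta_\alpha]^\star F_0\,dz=0$ as well. Proposition \textbf{\ref{key}}, applied to each column, gives $F_0\times\psi_\alpha=0$. Since $\Psi^\delta_\alpha\times\psi_\alpha=\Psi^\delta_\alpha$ by Lemma \textbf{\ref{sph} (c)}, this is \eqref{HB}.

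If $F$ has Schwartz entries, apply $\mathcal{G}$ to \eqref{HB}. By \eqref{weyl} and Lemma \textbf{\ref{sph} (c)},
$$(\mathcal{G}F)E_\alpha=\mathcal{W}(P^\delta)\,C^\delta_\alpha(F)\,E_\alpha$$
for every $\alpha$, which is the second assertion.
\end{proof}

\section{$K$-finite eigenfunctions}

We now derive the results on eigenfunctions in \cite{S}, Theorem 7.14 and Section 8.

\begin{thm}\label{eigen}
\begin{itemize}
\item[\textbf{(a)}] A non-zero joint eigenfunction of $\mathcal{L}_K$ in $\mathcal{D}^\lambda$ has eigenvalue $\mu_\alpha$ for exactly one $\alpha\in\Lambda$.
\item[\textbf{(b)}] Let $F$ be of type $\delta$, with entries in $\mathcal{D}^\lambda$. If $F$ is a joint eigenfunction with eigenvalue $\mu_\alpha$, then $F=\Psi^\delta_\alpha C^\delta_\alpha(F)$.
\item[\textbf{(c)}] The $K$-finite joint eigenfunctions in $\mathcal{D}^\lambda$ with eigenvalue $\mu_\alpha$ are exactly the functions
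$$f(z)=\sum_\nu\langle\mathcal{W}(h)e_{\alpha\nu},\Pi(z)e_{\alpha\nu}\rangle,\qquad h\in H.$$
\end{itemize}
\end{thm}

We need two more standard facts, and include their proofs.

\begin{lem}\label{complete}
\begin{itemize}
\item[\textbf{(a)}] If $f\in\mathcal{D}^\lambda$ and $\langle f,B\psi_\beta\rangle=0$ for all $B\in\mathcal{R}$ and $\beta\in\Lambda$, then $f=0$.
\item[\textbf{(b)}] If $\alpha\ne\beta$, then $\mu_\alpha\ne\mu_\beta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $u\in\mathcal{P}$ and $v\in V_\beta$, and let $M_u$ denote multiplication by $u$. The operator $M_uM_v^*$ is a polynomial in the $W_j,\overline W_j$. It sends $e\in V_\beta$ to $\langle e,v\rangle u$, because $e$ and $v$ are homogeneous of the same degree. So \eqref{ladder} provides $B\in\mathcal{R}$ with $B\psi_\beta=\phi_{u,v}$. Hence $f$ is orthogonal to every $\phi_{u,v}$.

The span of the $\phi_{u,v}$ contains $e^{-|\lambda||z|^2}$. By \eqref{ladder}, it is stable under multiplication by $z_j=(R_j-L_j)/2\lambda$ and by $\bar z_j=(\overline L_j-\overline R_j)/2\lambda$. So all moments of $e^{-|\lambda||z|^2}f$ vanish. This is a Gaussian times a tempered distribution, so its Fourier transform is entire, and therefore zero. This proves \textbf{(a)}.

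Let $\alpha\ne\beta$. The invariant function $\psi_\beta(0)\psi_\alpha-\psi_\alpha(0)\psi_\beta$ vanishes at $0$, and it is non-zero because its Weyl transform is. If $\mu_\alpha=\mu_\beta$, Lemma \textbf{\ref{initial} (b)} would put its initial term in $H\cap I_+=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \textbf{\ref{eigen}}]
The algebra $\mathcal{L}_K$ is stable under adjoints, and $\langle D\psi_\beta,\psi_\beta\rangle=\langle\psi_\beta,D^*\psi_\beta\rangle$ shows that $\mu_\beta(D^*)=\overline{\mu_\beta(D)}$. If $f\in\mathcal{D}^\lambda$ has eigenvalue $\mu$, then Lemma \textbf{\ref{sph} (b)} gives
$$\mu(D)\langle f,B\psi_\beta\rangle=\langle f,D^*B\psi_\beta\rangle=\mu_\beta(D)\langle f,B\psi_\beta\rangle.$$
So $f$ is orthogonal to $\mathcal{R}\psi_\beta$ unless $\mu=\mu_\beta$. Together with Lemma \textbf{\ref{complete}}, this proves \textbf{(a)}.

For \textbf{(b)}, let $f$ be an entry of $F-\Psi^\delta_\alpha C^\delta_\alpha(F)$. It has eigenvalue $\mu_\alpha$, so it is orthogonal to $\mathcal{R}\psi_\beta$ for $\beta\ne\alpha$. We showed in the proof of Theorem \textbf{\ref{main}} that $f\times\psi_\alpha=0$. By \eqref{origin}, $f$ is then orthogonal to $\mathcal{R}\psi_\alpha$ too. Hence $f=0$.

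For \textbf{(c)}, let $f\ne0$ be a $K$-finite eigenfunction with eigenvalue $\mu_\alpha$. Extend $f$ to a basis of the span of its $K$-translates. This basis forms a column of type $\delta$ for some $\delta$. By \textbf{(b)}, $f\in\theta(H)\psi_\alpha$. Conversely, the elements of $\theta(H)\psi_\alpha$ are $K$-finite by equivariance, and have eigenvalue $\mu_\alpha$ by Lemma \textbf{\ref{sph} (b)}. Formula \eqref{coef} identifies them with the stated functions.
\end{proof}

Let $\mathcal{L}_K(\mathfrak{h}_n)$ be the algebra of left invariant differential operators on $\mathbb{H}^n$ that commute with $K$.

\begin{cor}\label{group}
Let $f$ be a $K$-finite joint eigenfunction of $\mathcal{L}_K(\mathfrak{h}_n)$ with $\partial f/\partial t=i\lambda f$ and $f(\cdot,0)\in\mathcal{D}^\lambda$. Then for some $\alpha\in\Lambda$ and $h\in H$,
$$f(z,t)=\sum_\nu\langle\Pi(z,t)e_{\alpha\nu},\mathcal{W}(h)e_{\alpha\nu}\rangle,$$
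and $f$ has the same eigenvalues as $e^{i\lambda t}\psi_\alpha(z)$.
\end{cor}

\begin{proof}
The algebra $\mathcal{L}_K(\mathfrak{h}_n)$ is stable under complex conjugation, so $\bar f=e^{-i\lambda t}g(z)$ is also a joint eigenfunction. On functions of this form $\mathcal{L}_K(\mathfrak{h}_n)$ acts through $\mathcal{L}_K$, and averaging over $K$ shows that every element of $\mathcal{L}_K$ arises in this way. Apply Theorem \textbf{\ref{eigen}} to $g$ and take conjugates.
\end{proof}

\begin{rem}
Corollary \textbf{\ref{group}} contains Theorem 8.3 of \cite{S}. In Theorem 8.1 of \cite{S}, the two arguments of the inner product are printed in the order opposite to that in Theorem \textbf{\ref{eigen} (c)}. For inner products linear in the first variable, \eqref{coef} requires the order given here.
\end{rem}

\end{document}
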